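# From Minors to Immersions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A class of graphs is *well-quasi-ordered* by a containment relation if every infinite sequence of its members has a term that is contained in a later term. We show that two open conjectures about minors imply counterparts for immersions. If the finite graphs are better-quasi-ordered by minors, then they are better-quasi-ordered by immersion. If the countable graphs are well-quasi-ordered by minors, then the countable locally finite graphs whose line graphs have no infinite clique minor are well-quasi-ordered by immersion.

## 1. Introduction

A graph $G$ is *immersed* in a graph $H$ if there are an injection $\eta\colon V(G)\to V(H)$ and edge-disjoint paths in $H$, one for every edge $uv$ of $G$, such that the path for $uv$ joins $\eta(u)$ to $\eta(v)$. This relation is also called *weak* immersion. It neither contains the minor relation nor is contained in it.

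Robertson and Seymour proved that the finite graphs are well-quasi-ordered by minors [10]. Later they proved the same for immersions [11], as Nash-Williams had conjectured. They did not deduce the second theorem from the statement of the first. Instead they used the machinery of the Graph Minors series to well-quasi-order the finite hypergraphs, which gives both results.

Two strengthenings of the Graph Minor Theorem remain open. Thomas [15] conjectured that the countable graphs are well-quasi-ordered by minors, after showing that the uncountable graphs are not [14]. A folklore conjecture states that the finite graphs are better-quasi-ordered by minors, see [8]. Georgakopoulos [3] recently proved that the second conjecture is equivalent to the restriction of the first to rayless graphs.

Both conjectures imply that the minor-closed classes of finite graphs are well-quasi-ordered by inclusion. Even this is unknown, see [1, 12]. The corresponding questions for immersions are open as well. Paul, Protopapas and Thilikos [7] relate questions of this kind to obstructions for graph parameters.

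We show that the conjectures for minors carry over to immersions.

**Theorem 1.1.**

1. *If the finite graphs are better-quasi-ordered by minors, then they are better-quasi-ordered by immersion.*
2. *If the countable graphs are well-quasi-ordered by minors, then the countable locally finite graphs whose line graphs have no $K^{\aleph_0}$ minor are well-quasi-ordered by immersion.*

In particular, either conjecture implies that the immersion-closed classes of finite graphs are well-quasi-ordered by inclusion. The class in (2) contains every connected locally finite graph whose ends all have finite edge-degree, with no common bound on the degrees of vertices or ends. We know of no earlier implication of this kind for graphs of unbounded degree.

We do not settle either conjecture, and both parts of Theorem 1.1 are conditional. They follow from two unconditional results, which represent the hypergraph order of Robertson and Seymour exactly inside the minor order. Finite hypergraphs are represented by minor-closed classes (Theorem 3.1), and suitable locally finite hypergraphs by countable graphs (Theorem 4.1).

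The difficulty is that a branch set may spread over many vertices, whereas an immersion must send distinct vertices to distinct single vertices. We therefore attach to every hyperedge a gadget that cannot be spread out and that has no room for a second copy of itself. In Section 3 the gadgets are large projective-planar graphs. In Section 4 the gadget is the infinite grid.

Two questions are left open.

**Problem 1.2.** Does Thomas's conjecture imply that all countable graphs are well-quasi-ordered by immersion?

**Problem 1.3.** Does the converse of Theorem 1.1 (1) hold?

## 2. Preliminaries

Our notation follows [2]. Graphs may have parallel edges but no loops. A *model* of $G$ in $H$ is a family $(U_x)_{x\in V(G)}$ of disjoint non-empty connected vertex sets of $H$, its *branch sets*, with a separate $U_x$–$U_y$ edge for every edge $xy$ of $G$. We write $G\le H$ if such a model exists. The *cone* over $G$ is obtained by adding one vertex adjacent to all vertices of $G$.

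For the definition of better-quasi-orders see [6, 8]. We need only the following standard facts, which can be found there.

- Every better-quasi-order is a well-quasi-order, and every well-order is a better-quasi-order.
- The down-closed subsets of a better-quasi-order are better-quasi-ordered by inclusion.
- Both properties are preserved under products of two factors.
- Both properties pass from $Q$ to $P$ if there is a map $h\colon P\to Q$ such that $h(p)\le h(p')$ implies $p\le p'$.

Every graph is determined by its number of isolated vertices and the graph left after deleting them. By the last two facts, we may therefore restrict all our statements to graphs without isolated vertices.

A *hypergraph* $A$ consists of a countable set $V(A)$ and a countable family $E(A)$ of non-empty finite subsets that covers $V(A)$. Distinct hyperedges may have the same vertices. We call $A$ *locally finite* if every vertex lies in finitely many hyperedges. We write $[A]$ for the simple graph on $V(A)$ in which two vertices are adjacent when they lie in a common hyperedge.

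Following [11], we write $A\preccurlyeq B$ if there are

- disjoint non-empty sets $\eta(v)\subseteq V(B)$ for $v\in V(A)$, each connected in $[B]$, and
- distinct hyperedges $\eta(e)\in E(B)$ for $e\in E(A)$,

such that $\eta(v)$ meets $\eta(e)$ whenever $v\in e$. For graphs without isolated vertices, viewed as hypergraphs, this is the minor relation.

For a graph $G$ without isolated vertices that is countable and locally finite, let $G^*$ be the hypergraph on $E(G)$ with one hyperedge for every vertex of $G$, consisting of the edges at that vertex. Then $G^*$ is locally finite, and $[G^*]$ is the line graph of $G$. The next observation is from [11].

**Lemma 2.1.** *If $G^*\preccurlyeq H^*$, then $G$ is immersed in $H$.*

*Proof.* On hyperedges, $\eta$ is an injection $V(G)\to V(H)$. For every edge $uv$ of $G$, the set $\eta(uv)$ is the edge set of a connected subgraph of $H$ containing $\eta(u)$ and $\eta(v)$. These edge sets are disjoint, and each contains the required path. ∎

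Both of our representations use the same construction. Let $A$ be a hypergraph and $R$ a simple graph. The graph $A[R]$ is obtained from $[A]$ by adding, for every hyperedge $e$, a new copy $R_e$ of $R$ together with all edges between $R_e$ and $e$. Thus $e$ is a clique that separates $R_e$ from the rest of $A[R]$.

**Lemma 2.2.** *If $A\preccurlyeq B$, then $A[R]\le B[R]$ for every $R$.*

*Proof.* Use $\eta(v)$ as the branch set of $v\in V(A)$, and map $R_e$ isomorphically onto $R_{\eta(e)}$. If $v\in e$, then $\eta(v)$ meets $\eta(e)$, so it sends an edge to every vertex of $R_{\eta(e)}$. If $u,v\in e$ are distinct, then $\eta(u)$ and $\eta(v)$ both meet the clique $\eta(e)$, so an edge joins them. ∎

The following proposition reduces the converse to locating a large part of each gadget.

**Proposition 2.3.** *Let $(U_x)$ be a model of $A[R]$ in $B[S]$. Suppose that every $R_e$ has a non-empty connected subgraph $K_e$ such that*

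1. *the branch sets of the vertices of $K_e$ avoid $V(B)$,*
2. *the disjoint union of $K_e$ and $K_{e'}$ is not a minor of $S$ whenever $e\ne e'$, and*
3. *the cone over $K_e$ is not a minor of $S$.*

*Then $A\preccurlyeq B$.*

*Proof.* The union of the branch sets of $K_e$ is connected and avoids $V(B)$. Hence it lies in a single copy $S_f$, and we set $\eta(e):=f$. By (2), this map is injective.

For $v\in V(A)$ set $\eta(v):=U_v\cap V(B)$. These sets are disjoint. Let $v\in e$ and $f=\eta(e)$. The set $U_v$ sends an edge to every branch set of $K_e$, so it meets $S_f$ or $f$. If it missed $f$, then it would lie inside $S_f$, because it is connected. Then $S_f$ would contain a model of the cone over $K_e$, contrary to (3). Thus $\eta(v)$ meets $\eta(e)$. As every vertex lies in a hyperedge, all the sets $\eta(v)$ are non-empty.

Finally, consider a path in $U_v$ between two vertices of $\eta(v)$. Whenever it passes through some $S_f$, it enters and leaves through two vertices of $f$, which are adjacent in $[B]$. Replacing each such passage by that edge shows that $\eta(v)$ is connected in $[B]$. ∎

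## 3. Finite hypergraphs

For a finite hypergraph $A$, let $\mathcal C(A)$ be the class of all minors of the graphs $A[R]$, where $R$ ranges over the finite simple projective-planar graphs. The aim of this section is the following theorem.

**Theorem 3.1.** *For finite hypergraphs $A$ and $B$, we have $A\preccurlyeq B$ if and only if $\mathcal C(A)\subseteq\mathcal C(B)$.*

We use some standard facts about the projective plane, see [5]. The projective-planar graphs form a minor-closed class that contains $K^6$. By Euler's formula it does not contain $K^7$. It does not contain the disjoint union of two non-planar graphs either, because any two non-contractible closed curves in the projective plane meet.

The *face-width* of a graph drawn in the projective plane is the least number of times that a non-contractible closed curve meets the drawing. It suffices to consider curves that meet the drawing only in vertices. There are triangulations of arbitrarily large face-width. We need one special case of a theorem of Robertson and Seymour.

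**Theorem 3.2** ([9]). *There is an integer $k$ such that every graph drawn in the projective plane with face-width at least $k$ has a $K^6$ minor.*

**Lemma 3.3.** *For every $n\in\mathbb N$ there is a finite simple projective-planar graph $R$ such that $R-X$ has a $K^6$ minor for every set $X$ of at most $n$ vertices.*

*Proof.* Let $k$ be as in Theorem 3.2, and let $R$ be a triangulation of face-width at least $k+n$. It suffices to show that $R-X$ has face-width at least $k$.

Otherwise some non-contractible closed curve meets $R-X$ fewer than $k$ times, and only in vertices. We may assume that it meets $R$ only finitely often. Every edge whose interior it meets has an endvertex in $X$, and we slide each such intersection along the edge to that endvertex. The resulting curve is still non-contractible. It meets $R$ only in vertices, and in fewer than $k+n$ distinct ones.

If it visits a vertex twice, we split it there into two closed curves and keep a non-contractible one. Repeating this gives a non-contractible closed curve that meets $R$ fewer than $k+n$ times, a contradiction. ∎

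*Proof of Theorem 3.1.* The forward implication follows from Lemma 2.2.

Suppose that $\mathcal C(A)\subseteq\mathcal C(B)$. Let $R$ be given by Lemma 3.3 for $n:=|V(B)|$. Then there is a model of $A[R]$ in $B[S]$ for some projective-planar graph $S$.

Let $e\in E(A)$. Since branch sets are disjoint, at most $n$ vertices of $R_e$ have a branch set that meets $V(B)$. After deleting these vertices, some component $K_e$ of $R_e$ still has a $K^6$ minor.

The graphs $K_e$ satisfy condition (1) of Proposition 2.3 by construction. They satisfy (2) because they are non-planar. They satisfy (3) because the cone over $K_e$ has a $K^7$ minor. Hence $A\preccurlyeq B$. ∎

**Corollary 3.4.** *The finite graphs are better-quasi-ordered by minors if and only if the finite hypergraphs are better-quasi-ordered by $\preccurlyeq$.*

*Proof.* If the finite graphs are better-quasi-ordered by minors, then the minor-closed classes are better-quasi-ordered by inclusion. By Theorem 3.1 this passes to the finite hypergraphs. The converse holds because $\preccurlyeq$ restricts to the minor relation on graphs without isolated vertices. ∎

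*Proof of Theorem 1.1 (1).* Combine Corollary 3.4 with Lemma 2.1. ∎

## 4. Locally finite hypergraphs

If $B$ is infinite, then infinitely many branch sets may meet $V(B)$, and the counting argument of Section 3 fails. In this section we use the grid $\mathbb Z^2$ as the gadget and show that spreading it out would create an infinite clique minor.

**Theorem 4.1.** *Let $A$ and $B$ be locally finite hypergraphs such that $[B]$ has no $K^{\aleph_0}$ minor. Then $A\preccurlyeq B$ if and only if $A[\mathbb Z^2]\le B[\mathbb Z^2]$.*

The hypothesis on $[B]$ marks the limit of this method, since a graph with a $K^{\aleph_0}$ minor contains every countable graph as a minor.

We call a subgraph of $\mathbb Z^2$ *cofinite* if it is obtained by deleting finitely many vertices. The first lemma will give conditions (2) and (3) of Proposition 2.3. It is a form of the familiar fact that a full grid leaves no room for a further ray, compare [4].

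**Lemma 4.2.** *Let $K$ be a cofinite subgraph of $\mathbb Z^2$. Then every ray in $\mathbb Z^2$ meets every model of $K$ in $\mathbb Z^2$.*

*Proof.* Let $Q_n$ be the boundary cycle of the square $[-n,n]^2$. Choose $n_0\ge1$ such that $K$ contains $Q_n$ for all $n\ge n_0$. Join $Q_n$ to $Q_{n+1}$ by the two edges on the horizontal axis if $n$ is even, and by the two edges on the vertical axis if $n$ is odd. For $n\ge n_0$, these cycles and edges form a subgraph of $K$ of maximum degree $3$. Hence every model of $K$ contains a subdivision of this subgraph. Let $C_n$ be the cycle corresponding to $Q_n$, and draw the host grid in the plane in the usual way.

Let $n>n_0$. The cycles $C_m$ with $m>n$, together with the paths between them, form an infinite connected subgraph disjoint from $C_n$. So they lie in the unbounded face of $C_n$.

The subdivision contains two disjoint paths with their ends on $C_n$ and no inner vertex on $C_n$, one through $C_{n-1}$ and one through $C_{n+1}$. Their ends alternate on $C_n$, so they lie in different faces of $C_n$. Thus $C_{n-1}$ lies in the bounded face of $C_n$.

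The cycles $C_n$ are therefore disjoint and nested. A path of length $d$ starting on $C_{n_0}$ meets at most $d+1$ of them, so every vertex of $\mathbb Z^2$ lies in the bounded face of some $C_n$. A ray starting at that vertex must meet $C_n$. ∎

The second lemma keeps each gadget in one place. Its last step is the standard construction of an infinite clique minor from a grid with infinitely many crossings, compare [13].

**Lemma 4.3.** *If a locally finite graph $L$ has the cone over $\mathbb Z^2$ as a minor, then it has a $K^{\aleph_0}$ minor.*

*Proof.* Let $U$ be the branch set of the apex of the cone. For every $n\in\mathbb N$ choose a vertex $u_n\in U$ with a neighbour in the branch set of $(3n,0)$. As $L$ is locally finite, every vertex is chosen only finitely often.

By the star-comb lemma [2, Lemma 8.2.2], $L[U]$ contains a comb whose teeth are among the $u_n$. After discarding some teeth, we may assume that their indices increase along the spine. Pairing off consecutive teeth gives infinitely many disjoint paths in $L[U]$. Hence $L$ has as a minor the graph $J$ obtained from $\mathbb Z^2$ by adding edges from $(a_i,0)$ to $(b_i,0)$, where
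$$a_1<b_1<a_2<b_2<\cdots\qquad\text{and}\qquad b_i\ge a_i+3 .$$

We find a $K^{\aleph_0}$ minor in $J$ by growing paths from left to right. Suppose that finitely many disjoint paths end in a common column and use no vertex to the right of it. We can extend them in two ways.

First, we can bring them to any prescribed rows that respect their vertical order. To do so, move one path at a time vertically in a fresh column, while the others continue horizontally.

Second, we can exchange two paths that are consecutive in the vertical order. Bring them to rows $0$ and $1$, keep row $-1$ free, and continue all paths horizontally to some column $a_i$. The path in row $0$ now uses the extra edge to $(b_i,0)$. The path in row $1$ descends to row $-1$ in column $a_i+1$ and then runs horizontally to column $b_i$. All other paths continue horizontally.

In this way any two of the paths can be brought into adjacent rows, where an edge joins them. We do this for every pair, start one new path in a free row, and repeat. In the limit we obtain infinitely many disjoint rays, any two of which are joined by an edge. ∎

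*Proof of Theorem 4.1.* The forward implication is Lemma 2.2.

For the converse, let $(U_x)$ be a model of $A[\mathbb Z^2]$ in $B[\mathbb Z^2]$. We write $R_e$ for the copies of the grid in the first graph and $S_f$ for those in the second.

*Claim.* Every $R_e$ has a connected cofinite subgraph $K_e$ whose branch sets avoid $V(B)$.

*Proof of the claim.* Suppose that this fails for $e$, and let $f\in E(B)$. Only finitely many vertices of $R_e$ have a branch set that meets $f$. Deleting them leaves a unique infinite component, which is cofinite. The union of its branch sets is connected and avoids $f$, so it lies inside $S_f$ or is disjoint from $S_f$. The first case is excluded by our assumption. Therefore:

$(*)$ for every $f\in E(B)$, only finitely many vertices of $R_e$ have a branch set that meets $V(S_f)\cup f$.

Choose $v\in e$. The branch sets of $R_e$ and of $v$ form a model of the cone over $\mathbb Z^2$. For every edge of this cone, select one edge between the corresponding branch sets. For every vertex $x$ of the cone, fix a spanning tree of $U_x$. Let $T_x$ be its smallest subtree containing all the endvertices of selected edges that lie in $U_x$. Let $L$ be the union of the trees $T_x$ and the selected edges. Then $L$ has the cone over $\mathbb Z^2$ as a minor.

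We show that $L$ meets every $S_f$ in a finite set. For $x\in V(R_e)$ the tree $T_x$ is finite, since only five selected edges meet $U_x$. By $(*)$, only finitely many of these trees meet $S_f$.

It remains to consider $T_v$. Every selected edge has an endvertex in a branch set of $R_e$. If it has an endvertex in $S_f$, then both its endvertices lie in $V(S_f)\cup f$. So by $(*)$ there are only finitely many such edges. Let $Y$ be the finite set consisting of their endvertices in $T_v$ and the vertices of $T_v$ in $f$. By the minimality of $T_v$, each of its vertices in $S_f$ lies on a path in $T_v$ between two vertices of $Y$. There are only finitely many such paths.

Since $B$ is locally finite and its hyperedges are finite, it follows that $L$ is locally finite. By Lemma 4.3, there is a model $(W_i)_{i\in\mathbb N}$ of $K^{\aleph_0}$ in $L$. Every $W_i$ has infinitely many neighbours in $L$ and is therefore infinite. Hence no $W_i$ is contained in any $S_f$, and a set $W_i$ that meets $S_f$ also meets $f$.

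The sets $W_i\cap V(B)$ are thus non-empty. They are connected in $[B]$, as in the proof of Proposition 2.3. An edge between $W_i$ and $W_j$ either lies in $[B]$ or has an endvertex in some $S_f$. In the second case both sets meet the clique $f$. So the sets $W_i\cap V(B)$ form a model of $K^{\aleph_0}$ in $[B]$, a contradiction. ∎

The graphs $K_e$ from the claim satisfy condition (1) of Proposition 2.3. Every model of $K_{e'}$ contains a ray, so (2) follows from Lemma 4.2. In a model of the cone over $K_e$ in $\mathbb Z^2$, the branch set of the apex would have infinitely many neighbours. It would therefore be infinite and contain a ray, again contrary to Lemma 4.2. This gives (3), and hence $A\preccurlyeq B$. ∎

*Proof of Theorem 1.1 (2).* Let $G_0,G_1,\dots$ be countable locally finite graphs whose line graphs have no $K^{\aleph_0}$ minor. As noted in Section 2, we may assume that they have no isolated vertices. The graphs $G_i^*[\mathbb Z^2]$ are countable, so by assumption there are $i<j$ with $G_i^*[\mathbb Z^2]\le G_j^*[\mathbb Z^2]$. Since $[G_j^*]$ is the line graph of $G_j$, Theorem 4.1 gives $G_i^*\preccurlyeq G_j^*$. By Lemma 2.1, $G_i$ is immersed in $G_j$. ∎
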